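\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}[1]{\mbox{\rm\bf Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mbox{\rm\bf E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\epsilon}

\title{Scale Linearly: The Optimal High-Probability Ratio for\\
Makespan Minimization in the Secretary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{secretary model} of online makespan minimization, studied by Albers and Janke~\cite{AJsec}, a known number of jobs arrives in uniformly random order and has to be assigned to $m$ identical machines. They showed that the best ratio that can be guaranteed with probability tending to $1$ as $m$ grows lies between $1.257$ and $1.535$. We close this gap: The ratio is exactly $\frac{3+\sqrt{33}}{6}\approx 1.4574$. The upper bound is attained by a deterministic algorithm and also holds in expectation. The lower bound applies to randomized algorithms as well.

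Our algorithm merges the $m$ load constraints into two global ones, on the volume and on a weighted count of long jobs. It solves this relaxation on a short prefix of the input, with capacities scaled linearly by the elapsed time. The resulting plan may be short of a few machines. We show that whenever this matters, there are enough lightly loaded machines to take the excess jobs.
\end{abstract}

\section{Introduction}
Makespan minimization is one of the oldest online problems. Jobs arrive one at a time, each has to be placed irrevocably on one of $m$ identical machines, and the goal is to keep the maximum load small. Always choosing a least loaded machine is $(2-\frac1m)$-competitive~\cite{Graham}, and for large $m$ no deterministic algorithm beats $1.88$~\cite{Rudin}. The hard inputs rely on a carefully chosen order, in which ever longer jobs follow the short ones.

If the order is random, a short prefix reveals most of the input. For objectives that are sums, this often suffices for a near-optimal solution. The makespan, however, is a maximum. No sample tells us whether there will be $m$ or $m+1$ long jobs, and a single job without a good machine can double the result.

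We consider the secretary model of Albers and Janke~\cite{AJsec}. An adversary fixes $n$ jobs of sizes $p_1,\ldots,p_n>0$, which are then presented in uniformly random order. The algorithm knows $n$ and $m$ in advance and learns the size of a job when it arrives. We write $\ALG$ for its makespan and $\OPT$ for the optimal makespan, which does not depend on the order.

Following \cite{AJrom,AJsec}, we call an algorithm \emph{nearly $\alpha$-competitive} if $\ALG=O(\OPT)$ on all orders and, for every $\eps>0$, all sufficiently large $m$ and all job sets,
\[
\Pr{\ALG>(\alpha+\eps)\OPT}\le\eps\enspace.
\]
Such an algorithm also satisfies $\Ex{\ALG}\le(\alpha+o(1))\OPT$ for $m\to\infty$.

\subsection{Our Contribution}
We determine the smallest $\alpha$ for which a nearly $\alpha$-competitive algorithm exists. It is
\[
c=\frac{3+\sqrt{33}}{6}\approx1.4574\enspace.
\]
Theorem~\ref{thm:upper} gives a deterministic polynomial-time algorithm with this guarantee. Theorem~\ref{thm:lower} shows that no algorithm does better, even with randomization. The best previous bounds that we know of are $1.535$ and $1.257$~\cite{AJsec}.

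The result has two further consequences. First, it improves the best expected ratio from $1.535$ to $c$, although we do not claim that $c$ is optimal in expectation. Second, it shows that knowing $n$ helps: Without this knowledge, no deterministic algorithm is nearly $\alpha$-competitive for $\alpha<\frac32$~\cite{AJrom}.

Our linear scaling of capacities follows the work of Kesselheim and T\"onnis~\cite{KT} on the temp secretary problem. They replace many local constraints by an aggregated one, scale its capacity by the elapsed time, and then bound how often the resulting choices violate the original constraints. We also aggregate the $m$ load constraints, scale them once for a sample, and fill the machines at a linear rate. Indeed, after a $t$ fraction of the input, the algorithm has put roughly $tm$ machines into service, and these can hold all short jobs seen so far.

The main technical work concerns the last step. In a selection problem, an infeasible choice is dropped at a small loss. Here every job has to be placed, so we cannot afford to waste even one machine. We therefore repair all decisions made during the sample and then count exactly. The count shows that if we run out of machines although $\OPT$ is small, then $\OPT$ combines jobs that we kept apart. Those jobs are short enough that our remaining jobs fit on top of them.

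\subsection{Related Work}
In adversarial order and for large $m$, the deterministic competitive ratio lies between $1.88$~\cite{Rudin} and $1.9201$~\cite{FW}. Randomized algorithms cannot beat $\frac{e}{e-1}\approx1.582$~\cite{CVW,Sgall}. With a reordering buffer whose size is independent of $n$, the optimal deterministic ratio tends to about $1.4659$~\cite{EOW}, which is slightly more than $c$.

Osborn and Torng~\cite{OT} showed that a random order does not help the greedy algorithm asymptotically. For unknown $n$, Albers and Janke~\cite{AJrom} gave a nearly $1.8478$-competitive algorithm and the lower bound of $\frac32$ mentioned above. Their paper on known $n$~\cite{AJsec} is the closest to ours. Besides the bounds $1.535$ and $1.257$, it proves a lower bound of $1.043$ on the expected ratio. The objective of maximizing the minimum load has also been studied in random order~\cite{AGJ}.

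Several of our ingredients are not new. Estimating the optimum from a sample and treating jobs by size classes already appear in \cite{AJsec}. Weight arguments for such classes are standard in bin stretching, see for example~\cite{BSSV}. Linear scaling was used for packing LPs in \cite{KRTV}, on which \cite{KT} builds. Like the lower bounds in \cite{AJrom,AJsec}, ours exploits that a few exceptional jobs arrive in an unfavorable order with constant probability.

\section{Scheduling in the Secretary Model}
\label{sec:algorithm}
Let $a=c-1\approx0.4574$. The constant $c$ is chosen such that
\begin{equation}\label{eq:const}
3ac=2\enspace,\qquad\text{which gives}\qquad 1<\frac c2+a=\frac{1-a}{a}<3a<c\enspace.
\end{equation}
Fix $0<\eps\le\frac1{100}$ and assume $m\ge\eps^{-34}$. We use the parameters
\[
\rho=\eps^{9},\quad \eta=\eps^{16},\quad r=\lceil5\rho m\rceil,\quad
\ell_0=\lceil\eps^6n\rceil,\quad \ell_1=\lceil\eps^4n\rceil,\quad t_0=\ell_0/n\enspace.
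\]
One job arrives per round, and the first $\ell_0$ jobs form the \emph{sample}. To place a job \emph{greedily} means to put it on a least loaded machine. If $n\le m$, placing all jobs greedily is optimal, so we assume $n>m$.

\paragraph{The relaxation.}
For $\lambda>0$, a job of size $p$ is \emph{$\lambda$-small} if $p\le a\lambda$, \emph{$\lambda$-medium} if $a\lambda<p\le\frac c2\lambda$, and \emph{$\lambda$-huge} otherwise. Its \emph{weight} $w_\lambda(p)$ is $0$, $\frac12$ or $1$, respectively. By \eqref{eq:const}, a machine of load at most $\lambda$ carries weight at most $1$. So $\OPT\le\lambda$ implies the two aggregated constraints
\begin{equation}\label{eq:relax}
\sum_{j}p_j\le m\lambda\qquad\text{and}\qquad\sum_jw_\lambda(p_j)\le m\enspace.
\end{equation}
We apply them to the sample, with the number of machines scaled down. Let $L$ be the smallest integer power of $1+\eps$ such that no sample job is larger than $L$ and
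\begin{equation}\label{eq:sample}
\sum_{j\text{ in sample}}p_j\le(t_0+2\eta)mL\qquad\text{and}\qquad
\sum_{j\text{ in sample}}w_L(p_j)\le(t_0+2\eta)m\enspace.
\end{equation}
From now on we measure sizes in units of $L$, so $L=1$, and we drop the prefix $\lambda$. Medium and huge jobs are called \emph{big}. Define $\omega$ such that the sample has weight $\omega t_0m$. Then $\omega m$ predicts how many machines the big jobs need if huge jobs stay alone and medium jobs are paired.

\paragraph{The machines.}
The sample is placed greedily. By \eqref{eq:sample}, each sample job goes to a machine of load at most $t_0+2\eta\le\eps$, and at most $2\eps^5m$ machines end up with load above $\eps$. Among the others, we declare
\[
z=\max\left\{0,\left\lfloor\left(1-\omega-\tfrac\eps4\right)m\right\rfloor\right\}
\]
machines \emph{spare}. They are reserved for small jobs.

A machine is \emph{closed} if it is spare, holds a huge job, or holds two medium jobs. It is \emph{open} if its only big job is a medium one, and \emph{free} in all other cases. A machine whose load exceeds $\eps$ while it is free becomes \emph{dirty} and keeps this label. All other machines are \emph{clean}.

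Dirty machines arise because the first small jobs have nowhere else to go. They may be too full for an arbitrary pair of medium jobs, so we close them with jobs of a suitable and frequent size. Cut $\left(a,\frac{1+\eps}2\right]$ and $\left(\frac c2,1\right]$ into half-open intervals of length at most $\eps$, using at most $\frac1{2\eps}$ intervals in total. Let $I$ be one that contains the most sample jobs. Jobs with size in $I$ are called \emph{plugs}.

\begin{algorithm}[h]
\caption{Scaling Algorithm for makespan minimization\label{alg:main}}
Place the sample greedily, compute $L$, $\omega$ and $I$, and choose the spare machines\;
\For{every further job $j$}{
  \uIf{$j$ is small}{
    \eIf{the $(r+1)$-st least loaded closed machine exists and has load at most $1+\eps$}{
      Place $j$ on it\tcp*[r]{$j$ is stacked}
    }{
      Place $j$ greedily\;
    }
  }
  \uElseIf{the overflow has begun}{
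    Place $j$ greedily\;
  }
  \uElseIf{$j$ is a plug and some dirty machine is not closed}{
    Place $j$ on such a machine, an open one if possible\tcp*[r]{repair}
  }
  \uElseIf{$j$ is medium and some clean machine is open}{
    Place $j$ on such a machine\tcp*[r]{complete a pair}
  }
  \uElseIf{some clean machine is free}{
    Place $j$ on such a machine\;
  }
  \Else{
    Begin the overflow and place $j$ greedily\tcp*[r]{out of machines}
  }
}
\end{algorithm}

Algorithm~\ref{alg:main} states the full procedure. The big jobs that arrive from the beginning of the overflow on are called \emph{overflow jobs}. They add to the loads, but the labels of the machines no longer change. Note that stacking never touches the $r$ least loaded closed machines. These are kept for the overflow.

\subsection{Analysis Preliminaries}
The random order enters the analysis only through the following lemma. Let $N_\ell(x)$ be the number of jobs larger than $x$ in the first $\ell$ rounds.

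\begin{lemma}\label{lem:typical}
With probability at least $1-\eps^2$, the order has the following properties.
\begin{enumerate}[(T1)]
\item For all $\ell$ and $x$, we have $\left|N_\ell(x)-\frac\ell nN_n(x)\right|\le\eta\,(m+N_n(x))$.
\item None of the last $\lfloor3\rho n\rfloor$ jobs is larger than all sample jobs.
\item For every $\lambda$ that is a candidate for $L$, that is, a power of $1+\eps$ in the original units, with $a\,\OPT<\lambda<(1+\eps)\OPT$, the rounds in $\left(\frac n2,\frac{3n}4\right]$ contain at least as many $\lambda$-medium jobs as the sample.
\end{enumerate}
\end{lemma}

We call such an order \emph{typical}. Property (T1) says that every prefix is close to a linearly scaled copy of the input. The other two properties concern rare jobs, for which an error of $\eta m$ is too coarse. The proof is in Appendix~\ref{app:typical}.

Let $W_\ell$ be the total weight of the first $\ell$ jobs. Let $V_\ell$ be their total size, where each size is capped at $2$. Whenever a round $\ell$ is under consideration, we write $t=\ell/n$.

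\begin{lemma}\label{lem:scaling}
In a typical order, $L<(1+\eps)\OPT$, and the following holds for all $\ell$.
\begin{enumerate}[(a)]
\item $V_\ell\le(t+\rho)m$, and after round $\ell$ some machine has load at most $t+\rho$.
\item $|W_\ell-t\omega m|\le\rho m$ and $\omega\le1+\rho$.
\item If the sample contains at least $\eps^2t_0m$ plugs, then at least $4\eps^3m$ plugs arrive in the rounds in $\left(\ell_1,\frac n2\right]$.
\end{enumerate}
\end{lemma}

All of this follows from (T1) and \eqref{eq:sample}. The calculations are in Appendix~\ref{app:scaling}.

\subsection{General Analysis}
\begin{theorem}\label{thm:upper}
Let $0<\eps\le\frac1{100}$ and $m\ge\eps^{-34}$. Algorithm~\ref{alg:main} satisfies $\ALG\le4\,\OPT$ on every order, and $\ALG\le(c+4\eps)\OPT$ with probability at least $1-\eps^2$.
\end{theorem}

Choosing $\eps=m^{-1/34}$, and using the greedy algorithm if this exceeds $\frac1{100}$, we obtain a nearly $c$-competitive algorithm.

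For the rest of this section, fix a typical order and set $\Lambda=\max\{1,\OPT\}$. We will show that no load ever exceeds $c\Lambda+2\eps$. The first step is that small jobs find room as long as machines are closed at a linear rate.

\begin{lemma}\label{lem:room}
Suppose that at least $(1-\frac\eps2)tm$ machines are closed after a round $\ell\ge\ell_1$. If the next job is small, then it is stacked.
\end{lemma}

\begin{proof}
Otherwise, all but at most $r$ closed machines have load above $1+\eps$. This remains true when sizes are capped at $2$. Using $t\ge\eps^4$, we get
\[
V_\ell\ge(1+\eps)\left(\left(1-\tfrac\eps2\right)tm-r\right)\ge\left(t+\tfrac{\eps t}3-7\rho\right)m>(t+\rho)m\enspace,
\]
which contradicts Lemma~\ref{lem:scaling}(a).
\end{proof}

\begin{lemma}\label{lem:before}
As long as the overflow has not begun, the following holds.
\begin{enumerate}[(a)]
\item At most $4\eps^6m$ machines are open.
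\item Every small job after round $\ell_1$ is stacked. Every job that is placed greedily goes to a machine of load at most $\eps$.
\item No machine becomes dirty after round $\ell_1$, and at most $2\eps^3m$ machines are dirty.
\item No load exceeds $c\Lambda+2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sample}, the sample contains at most $3\eps^6m$ medium jobs. Afterwards, a clean machine is opened only if no clean machine is open, and the same holds for dirty machines. This gives (a).

Let $C_\ell$ and $O_\ell$ be the numbers of closed and open machines after round $\ell\ge\ell_0$. Spare machines carry weight $0$, other closed machines weight $1$, and open machines weight $\frac12$. Therefore
\begin{equation}\label{eq:count}
W_\ell=C_\ell-z+\tfrac12O_\ell\enspace.
\end{equation}
We have $z\ge tz\ge t(1-\omega-\frac\eps4)m-1$. Together with (a) and Lemma~\ref{lem:scaling}(b), this yields for $\ell\ge\ell_1$
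\[
C_\ell\ge t\left(1-\tfrac\eps4\right)m-1-\rho m-2\eps^6m\ge\left(1-\tfrac\eps2\right)tm\enspace.
\]
So Lemma~\ref{lem:room} applies, and jobs are placed greedily only up to round $\ell_1$. In these rounds the least load is at most $\eps^4+\rho\le\eps$ by Lemma~\ref{lem:scaling}(a). This shows (b).

A free machine receives small jobs only by greedy placements. Hence each dirty machine has received a volume of more than $\eps$ by round $\ell_1$. As $V_{\ell_1}\le2\eps^4m$, we get (c).

For (d), note that (b) bounds the load of a free machine by $\eps$ if it is clean and by $a+\eps$ if it is dirty. Open machines receive no small jobs. So a big job on a clean machine leads to a load of at most $\eps+\max\{c,\Lambda\}$. A dirty machine receives one huge plug or at most two medium plugs. These have total size at most $1+\eps$, so its load is then at most $c+2\eps$. Finally, stacking leads to a load of at most $1+\eps+a=c+\eps$.
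\end{proof}

\subsection{Analysis of the Overflow}
If $\Lambda\ge\frac1a$, any greedy placement is good enough, because $1+\Lambda\le c\Lambda$. In the remaining case, we first show that no machine has been wasted by the time the overflow begins.

\begin{lemma}\label{lem:exact}
Suppose that $\Lambda<\frac1a$ and that the overflow begins in round $\ell+1$.
\begin{enumerate}[(a)]
\item No machine is spare, and the sample contains at least $r$ plugs.
\item After round $\ell$, no machine is free and $O_\ell\le1$. If $O_\ell=1$, the first overflow job is huge.
\item There are at most $r$ overflow jobs, each of size at most $1$. All small jobs after round $\ell$ are stacked.
\end{enumerate}
\end{lemma}

\begin{proof}
After round $\ell$, every free machine is dirty. By \eqref{eq:count} and Lemmas~\ref{lem:scaling}(b) and~\ref{lem:before},
\[
m\le C_\ell+O_\ell+2\eps^3m=z+W_\ell+\tfrac12O_\ell+2\eps^3m\le z+(t\omega+3\eps^3)m\enspace.
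\]
If $z>0$, the right-hand side is at most $(1-\frac\eps4+3\eps^3)m<m$. So $z=0$ and $t\omega\ge1-3\eps^3$. In particular, $\omega\ge1-3\eps^3$ and $t>\frac34$.

The sample has volume at most $(1+\rho)t_0m$. A medium job larger than $\frac{1+\eps}2$ has a size of more than $1+\eps$ times its weight. Such jobs therefore contribute at most $\frac{1+\rho}{1+\eps}t_0m\le(1-0.9\eps)t_0m$ to the weight $\omega t_0m$ of the sample. This leaves at least $\frac\eps2t_0m$ other big jobs in the sample, and each lies in one of the at most $\frac1{2\eps}$ intervals. So $I$ contains at least $\eps^2t_0m\ge r$ sample jobs, which proves (a).

By Lemma~\ref{lem:scaling}(c), at least $4\eps^3m$ plugs arrive in the rounds in $(\ell_1,\frac n2]$. There are at most $2\eps^3m$ dirty machines, and each needs at most two plugs. Hence all of them are closed by round $\frac n2$, and no machine is free after round $\ell$.

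It follows that every medium job in the rounds in $(\frac n2,\frac{3n}4]$ closes a clean open machine if there is one. The number of clean open machines starts at the number of medium jobs in the sample, and it increases only when it is zero. As $\Lambda<\frac1a$, we can apply (T3) with $\lambda=L$. So this number reaches zero by round $\frac{3n}4$ and is at most one from then on. If a machine is still open after round $\ell$, a medium job cannot begin the overflow. This proves (b).

Now \eqref{eq:count} gives $W_\ell\ge m-\frac12$, while $W_\ell\le(t+2\rho)m$ and $W_n\le(1+2\rho)m$ by Lemma~\ref{lem:scaling}(b). So there are at most $2(W_n-W_\ell)\le4\rho m+1\le r$ overflow jobs. Moreover $t\ge1-3\rho$, so by (T2) none of them is larger than $L=1$. Finally, at least $m-1$ machines remain closed, and Lemma~\ref{lem:room} applies to all later small jobs.
\end{proof}

The next lemma is the heart of the analysis, and it is where the value of $c$ is determined.

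\begin{lemma}\label{lem:overflow}
Every overflow job leads to a load of at most $c\Lambda+2\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scaling}(a), the job is placed on a load of at most $1+\rho$. This settles the case $\Lambda\ge\frac1a$, so we may use Lemma~\ref{lem:exact}. The job then has size at most $1$. If $\Lambda\ge3a$, the new load is at most $2+\rho\le c\Lambda+\rho$ by \eqref{eq:const}. So assume $\Lambda<3a$.

Call a job \emph{light} if its size is at most $\Lambda-a$. Consider the $k$-th overflow job and the prefix of the input that ends with it. Let $h$ of the first $k$ overflow jobs be huge, let $u$ be the number of light huge jobs in the prefix, and let $o\in\{0,1\}$ be the number of open machines. By Lemma~\ref{lem:exact}, the prefix has weight exactly
\[
m-\frac o2+h+\frac{k-h}2\enspace.
\]
Since $\Lambda<3a<c$, no machine of an optimal schedule holds three big jobs or two huge jobs. Its weight thus exceeds $1$ only if it holds one medium and one huge job. In that case the weight is $\frac32$ and the huge job is light. So the prefix has weight at most $m+\frac u2$, and we conclude
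\begin{equation}\label{eq:light}
u\ge k+h-o\enspace.
\end{equation}
As $o=1$ implies $h\ge1$, there is a light huge job. Therefore $\Lambda-a>\frac c2$, and all medium jobs are light. By \eqref{eq:const}, we also have $\Lambda>\frac{1-a}a$, which is equivalent to
\begin{equation}\label{eq:fit}
1+(\Lambda-a)<c\Lambda\enspace.
\end{equation}
If the $k$-th overflow job is light, \eqref{eq:fit} bounds the new load by $c\Lambda+\rho$.

Otherwise it is huge but not light, so at most $h-1$ of the $u$ light huge jobs are overflow jobs. By \eqref{eq:light}, at least $k+1-o\ge k$ light huge jobs arrived before the overflow. Let $Z$ denote the current number of closed machines of load at most $\Lambda-a+2\eps$. We show that $Z\ge1$ when the $k$-th overflow job arrives. By \eqref{eq:fit}, this completes the proof.

Small jobs never decrease $\min\{Z,r\}$. Indeed, stacking leaves the $r$ least loaded closed machines untouched. A small job that is placed greedily arrives before the overflow and goes to a load of at most $\eps$. As $z=0$, that machine is not closed. Furthermore, before the overflow no big job is placed on a closed machine.

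If all light huge jobs before the overflow went to clean machines, each of them increased $Z$ by one. If one of them went to a dirty machine, it was a plug. Then all plugs are huge and have size at most $\Lambda-a+\eps$, so Lemma~\ref{lem:exact}(a) gives $Z\ge r$ right after the sample. Because $k\le r$, in both cases $\min\{Z,r\}\ge k$ when the overflow begins. Each of the first $k-1$ overflow jobs decreases this quantity by at most one.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:typical}, the order is typical with probability at least $1-\eps^2$. In this case, Lemma~\ref{lem:before} covers all jobs before the overflow, and Lemma~\ref{lem:overflow} covers the overflow jobs. A small job during the overflow is placed on a load of at most $1+\eps$, whether it is stacked or not. As $\Lambda\le(1+\eps)\OPT$ by Lemma~\ref{lem:scaling}, we get
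\[
\ALG\le c\Lambda+2\eps\le(c+2\eps)(1+\eps)\OPT\le(c+4\eps)\OPT\enspace.
\]
The bound for arbitrary orders is shown in Appendix~\ref{app:worst}.
\end{proof}

\section{A Matching Lower Bound}
Next, we show that the ratio $c$ cannot be improved. The idea is to leave the algorithm in doubt about the number of long jobs. It then has to pack a few medium jobs as tightly as possible, and this packing turns out to be wrong when one more long job appears.

\begin{theorem}\label{thm:lower}
Let $m\ge6$, $n=m+11$ and $\sigma>0$. For every deterministic or randomized online algorithm that knows $n$, there is a set of $n$ jobs such that
\[
\Pr{\ALG\ge\frac{c}{1+10\sigma}\,\OPT}\ge\frac{5!}{7\cdot17!}\enspace.
\]
In particular, no algorithm is nearly $\alpha$-competitive for any $\alpha<c$.
\end{theorem}

We define seven instances on the same labeled jobs. There are twelve \emph{special} jobs $s_1,\ldots,s_{12}$, five \emph{optional} jobs, and $m-6$ jobs that always have size $1$. In each instance, some special and optional jobs are \emph{active}. An active special job $s_i$ has size $a$ if $i$ is odd and size $1-a>a$ if $i$ is even. An active optional job has size $1$. Inactive jobs have size $\sigma$.

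For $i=1,\ldots,6$, the active jobs of instance $J_i$ are $s_1,\ldots,s_{2i}$ and $6-i$ optional jobs. So $J_i$ has $m-i$ unit jobs, its active special jobs fit on $i$ machines of load $1$, and at most ten jobs are inactive. Hence $\OPT(J_i)\le1+10\sigma$.

In instance $J^\ast$, all special jobs and one optional job are active, so there are $m-5$ unit jobs. The special jobs fit on five machines: Two machines take three jobs of size $a$ each, and three machines take two jobs of size $1-a$ each. As $2(1-a)<3a$, we have $\OPT(J^\ast)\le3a+4\sigma\le3a(1+10\sigma)$.

\begin{lemma}\label{lem:forced}
Fix a deterministic algorithm and an order of the labels in which $s_1,\ldots,s_{12}$ arrive in this order and before all optional jobs. If the makespan is less than $c$ on each of $J_1,\ldots,J_6$, then it is at least $2$ on $J^\ast$.
\end{lemma}

\begin{proof}
Up to and including the arrival of $s_{2i}$, the instances $J_i$ and $J^\ast$ present the same sequence, so the algorithm makes the same decisions. We show by induction on $i$ that $s_{2i-1}$ and $s_{2i}$ share a machine that holds no earlier special job.

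On $J_i$ the makespan is less than $1+a$. So no unit job shares a machine with another unit job or an active special job, and $s_1,\ldots,s_{2i}$ use at most $i$ machines. By the induction hypothesis, the earlier pairs occupy $i-1$ machines of load at least $1$, which cannot take another active special job. Both $s_{2i-1}$ and $s_{2i}$ must go to the one remaining machine.

On $J^\ast$ there are thus six pairs of total size $1$ and $m-5$ unit jobs. Two of these $m+1$ objects share a machine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the algorithm on all seven instances with the same random order of the labels and the same random bits. With probability $5!/17!$, the order is as in Lemma~\ref{lem:forced}. Since $\frac2{3a}=c$, the ratio is then at least $\frac c{1+10\sigma}$ on one of the instances. Averaging over the seven instances gives the first claim. The second one follows because the probability bound depends neither on $m$ nor on $\sigma$.
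\end{proof}

\section{Future Work}
The optimal ratio in expectation remains open. It now lies between $1.043$~\cite{AJsec} and $c$. The probability in Theorem~\ref{thm:lower} is a very small constant, so the theorem says little about this measure, and we expect that a better algorithm exists. We also made no attempt to optimize the error term $O(m^{-1/34})$.

For unknown $n$, the best deterministic high-probability ratio lies between $\frac32$ and $1.8478$~\cite{AJrom}. A prefix still predicts the rates at which jobs of different sizes arrive. However, the schedule then has to be good at every possible stopping time, which our algorithm does not provide.

Finally, it would be interesting to know whether aggregated and linearly scaled constraints also give tight bounds for machines of different speeds.

\appendix

\section{Proof of Lemma~\ref{lem:typical}}
\label{app:typical}
Rank the jobs by size, breaking ties in a fixed way.

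For (T1), let $X_{k,\ell}$ be the number of the $k$ largest jobs that arrive in the first $\ell$ rounds. Their rounds are $k$ draws from $\{1,\ldots,n\}$ without replacement. Hoeffding's inequality for this setting~\cite{Hoeffding} states that $\Pr{|X_{k,\ell}-k\ell/n|>y}\le2e^{-2y^2/k}$. For $y=\frac\eta2(m+k)$, this is at most $2e^{-\eta^2(m+k)/2}$.

We take a union bound over all $k\ge1$ and over a grid of at most $5/\eta$ values of $\ell$, which includes $0$ and $n$ and has gaps of at most $\eta n/2$. The total probability is at most
\[
20\,\eta^{-3}e^{-\eta^2m/2}\le20\,\eps^{-48}e^{-1/(2\eps^2)}\le\eps^3\enspace.
\]
Between two grid points, $X_{k,\ell}$ is monotone in $\ell$ and its mean changes by at most $\eta k/2$. So the deviation is at most $\eta(m+k)$ for all $k$ and $\ell$. As $N_\ell(x)=X_{k,\ell}$ for $k=N_n(x)$, property (T1) follows.

If (T2) fails, then among the sample and the last $\lfloor3\rho n\rfloor$ jobs, the highest-ranked job is one of the latter. This has probability at most $3\rho n/\ell_0\le3\eps^3$.

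For (T3), fix $\lambda$ and condition on the set of jobs that arrive in the sample or in the rounds in $(\frac n2,\frac{3n}4]$. Each of them belongs to the sample with probability at most $\ell_0/(n/5)\le10\eps^6$. By Markov's inequality, more than half of the $\lambda$-medium jobs in this set belong to the sample with probability at most $20\eps^6$. There are at most $2+\ln(1/a)/\ln(1+\eps)\le1/\eps$ values of $\lambda$.

In total, the failure probability is at most $4\eps^3+20\eps^5\le\eps^2$. \qed

\section{Proof of Lemma~\ref{lem:scaling}}
\label{app:scaling}
For any $y,\lambda>0$, summing over the first $\ell$ jobs gives
\[
\sum_j\min\{p_j,y\}=\int_0^yN_\ell(x)\,dx\qquad\text{and}\qquad
\sum_jw_\lambda(p_j)=\tfrac12\left(N_\ell(a\lambda)+N_\ell(\tfrac c2\lambda)\right)\enspace.
\]
So (T1) carries over to volumes and weights.

Let $\lambda$ be the smallest candidate for $L$ that is at least $\OPT$. No job is larger than $\lambda$, and \eqref{eq:relax} holds. By (T1), the sample has volume at most $t_0m\lambda+2\eta m\lambda$ and $\lambda$-weight at most $t_0m+2\eta m$. Hence $L\le\lambda<(1+\eps)\OPT$.

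For (a), property (T1) gives $|V_\ell-tV_n|\le\eta(2m+V_n)$. For $\ell=\ell_0$, we combine this with \eqref{eq:sample} and get $(t_0-\eta)V_n\le(t_0+4\eta)m$. As $\eta/t_0\le\eps^{10}$, it follows that $V_n\le(1+6\eps^{10})m$. Therefore
\[
V_\ell\le(t+6\eps^{10}+4\eta)m\le(t+\rho)m\enspace.
\]
Some machine thus has a capped load of at most $t+\rho<2$. None of its jobs is affected by the cap, so this is its true load.

For (b), the bound $\omega\le1+2\eta/t_0\le1+\rho$ is immediate from \eqref{eq:sample}. Property (T1) gives $|W_\ell-tW_n|\le\eta(m+W_n)$. For $\ell=\ell_0$ this implies $W_n\le2m$, so the error is at most $3\eta m$ for every $\ell$. In particular, $|\omega m-W_n|\le3\eta m/t_0$. Hence $|W_\ell-t\omega m|\le(3\eta+3\eps^{10})m\le\rho m$.

For (c), let $n_I$ be the total number of plugs. For $x\ge a$ we have $N_n(x)\le2W_n\le4m$. Applying (T1) at both ends of $I$, the number of plugs in the first $\ell$ rounds is within $10\eta m$ of $tn_I$. The assumption on the sample gives $n_I\ge(\eps^2-10\eps^{10})m\ge0.9\eps^2m$. So the rounds in $(\ell_1,\frac n2]$ contain at least $0.4\,n_I-20\eta m\ge4\eps^3m$ plugs. \qed

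\section{Missing Details from the Proof of Theorem~\ref{thm:upper}}
\label{app:worst}
We show that $\ALG\le4\,\OPT$ for every order by considering the last job placed on a machine.

If this job was placed greedily, the load is at most $2\,\OPT$, because the least load is at most the average load.

If it is a big job that was not placed greedily, the machine was not closed before, so nothing was ever stacked on it. Its load was at most $2\,\OPT$ after its last greedy placement, if there was one. Since then it has received at most two big jobs, so the load is at most $4\,\OPT$.

Finally, suppose that the job was stacked. If the input contains a big job, then $\OPT>a$, and the load is at most $c+\eps\le4\,\OPT$. Otherwise $\omega=0$, and there are $z\ge r+\frac m2$ closed machines. The $(r+1)$-st least loaded of them has load at most $m\,\OPT/(z-r)\le2\,\OPT$, so the new load is at most $3\,\OPT$. \qed

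\end{document}
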